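\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Alt}{\mathfrak{A}_4}
\newcommand{\Sym}{\mathfrak{S}_4}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{F}_3)}
\newcommand{\mult}{\operatorname{mult}}

\title{Sharp bounds for toric $G$-solid Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Dubouloz and Kishimoto found five toric Fano threefolds that are $G$-solid for all suitable groups of order at least $32\cdot 24^4$. We find the optimal bound for each of them. We classify all finite groups $G$ for which the toric divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$ is $G$-solid, and we prove a sharp criterion of $G$-solidity in arbitrary dimension.
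\end{abstract}

\maketitle

Throughout, the ground field is $\CC$, and $G$ is a finite group.

\section{Introduction}

A Fano variety $X$ with terminal singularities and a faithful action of $G$ is called \emph{$G$-minimal}, or a \emph{$G$-Fano variety}, if $\mathrm{Cl}(X)^G$ has rank one. It is \emph{$G$-solid} if every $G$-Mori fibre space that is $G$-birational to $X$ is again a $G$-Fano variety. The set of these varieties is denoted by $\mathcal{P}_G(X)$. We call $X$ \emph{$G$-birationally rigid} if they are all $G$-isomorphic to $X$, and \emph{$G$-birationally super-rigid} if moreover all birational $G$-selfmaps of $X$ are biregular. As in \cite{CDK}, a $G$-map may twist the action by an automorphism of $G$.

Suppose that $X$ is toric, with torus $\TT$ and cocharacter lattice $N$. Let $G_X$ be the normalizer of $\TT$ in $\mathrm{Aut}(X)$. A subgroup $G\subset G_X$ fits into an exact sequence
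$$
1\longrightarrow\Gamma\longrightarrow G\longrightarrow\WW\longrightarrow 1,
$$
where $\Gamma=G\cap\TT$ and $\WW\subset\mathrm{GL}(N)$. In dimension three, the relevant varieties are $\PP^3$, $V_6=(\PP^1)^3$, the quotient $X_{24}$ of $V_6$ by the element $(-1,-1,-1)$ of its torus, and
$$
V_4=\{x_1y_1=x_2y_2=x_3y_3\}\subset\PP^5,\qquad Y_{24}=\overline{\{t_1t_2t_3t_4=1\}}\subset(\PP^1)^4.
$$

\begin{theorem}[{\cite[Theorem~1.2]{CDK}}]\label{theorem:CDK}
Let $X$ be a toric $G$-Fano threefold with $G\subset G_X$. If $X$ is $G$-solid, then $X$ is one of these five threefolds and $\WW\supset\Alt$. The converse holds if $|G|\geqslant 32\cdot 24^4$.
\end{theorem}

Two of the five cases have since been settled. Cheltsov and Sarikyan \cite{CSa} found all groups for which $\PP^3$ is $G$-solid. This also covers the subgroups of $G_{X_{24}}$ that act biregularly on $\PP^3$. Their answer contains three exceptional groups $G_{48,3}$, $G_{96,72}$, $G'_{324,160}$ of orders $48$, $96$, $324$, for which $\WW=\Alt$ and $\Gamma\neq1$ but $\PP^3$ is not $G$-solid. Stor \cite{St1} solved the problem for $V_6$, and pointed out that $Y_{24}$ was also left unresolved in \cite{CDK}. Our first result is the optimal form of the bound in Theorem~\ref{theorem:CDK}.

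\begin{theorem}\label{theorem:main}
Let $X$ be one of the five threefolds, and define $c_X$ by the table
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$X$&$Y_{24}$&$V_4$&$V_6$&$X_{24}$&$\PP^3$\\
\hline
$c_X$&$48$&$48$&$96$&$324$&$324$\\
\hline
\end{tabular}
\end{center}
Consider subgroups $G\subset G_X$ such that $X$ is $G$-minimal and $\WW\supset\Alt$.
\begin{enumerate}
\item If $|G|>c_X$, then $X$ is $G$-solid.
\item There is such a group $G$ of order $c_X$ for which $X$ is not $G$-solid.
\item Suppose that $\Gamma\neq 1$, and that $|\Gamma|>2$ if $X=V_6$. Then $X$ is $G$-solid, unless $X$ is $\PP^3$ or $X_{24}$ and $G$ is one of the three exceptional groups.
\end{enumerate}
\end{theorem}

Thus $32\cdot24^4$ can be replaced by $325$, and by no smaller integer. The assertions on $\PP^3$ and $V_6$ are deduced from \cite{CSa,St1}. Most of our work concerns $Y_{24}$, for which we obtain a complete answer. Recall that $\mathrm{Aut}(Y_{24})=G_{Y_{24}}$ by \cite[Remark~1.3]{CDK}.

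\begin{theorem}\label{theorem:Y}
Let $G\subset\mathrm{Aut}(Y_{24})$. Then $Y_{24}$ is $G$-minimal and $G$-solid if and only if $\WW\supset\Alt$ and $G$ has no fixed point. Suppose that this is the case. If $|G|>48$, then $Y_{24}$ is $G$-birationally super-rigid. Otherwise, the elements of order $3$ generate a subgroup $G_0\subset G$ isomorphic to $\Alt$ or $\SL$, and the following assertions hold:
\begin{enumerate}
\item if $G_0\cong\Alt$, then $Y_{24}$ is $G$-birationally rigid;
\item if $G_0\cong\SL$, then $\mathcal{P}_G(Y_{24})\subseteq\{Y_{24},Y_6,Y_8\}$, with equality for $G=G_0$.
\end{enumerate}
\end{theorem}

Here $Y_6\subset\PP(1^5,2^4)$ and $Y_8\subset\PP^6$ are Fano threefolds of anticanonical degrees $6$ and $8$, which we construct in Section~\ref{section:links}. Propositions~\ref{proposition:A4} and \ref{proposition:SL} say exactly when super-rigidity fails.

The reduction to small groups works in every dimension. Let $\TT[m]$ be the $m$-torsion subgroup of $\TT$.

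\begin{theorem}\label{theorem:all}
Let $X$ be a toric $G$-Fano variety of dimension $d\geqslant2$, where $G\subset G_X$ and $\WW$ acts irreducibly on $N\otimes\QQ$. Suppose that $\TT[m]\subset G$, where either $m\geqslant d+1$, or $m\geqslant 2$ and $-\mathrm{id}\in\WW$. Then $X$ is $G$-solid. Moreover, every birational $G$-map from $X$ to a $G$-Mori fibre space ends at a toric Fano variety and is an isomorphism on the tori.
\end{theorem}

The bound $d+1$ cannot be lowered when $d+1$ is prime, and the bound $2$ cannot be lowered either, see Example~\ref{example:sharp}. For one toric fourfold, a related rigidity result with $m\geqslant 4$ was proved in \cite{St2}.

One case remains outside our classification in dimension three: we do not decide the $G$-solidity of $V_4$ and $X_{24}$ for all groups with $\Gamma=1$. These groups have order at most $48$.

The paper is organized as follows. Section~\ref{section:preliminaries} collects the tools. In Section~\ref{section:toric} we prove Theorem~\ref{theorem:all}, and in Section~\ref{section:three} we refine it for threefolds. Sections~\ref{section:small} and \ref{section:links} describe the small groups acting on $Y_{24}$ and the threefolds $Y_6$ and $Y_8$. Theorems~\ref{theorem:Y} and \ref{theorem:main} are proved in Sections~\ref{section:proof-Y} and \ref{section:proof}.

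\section{Preliminary results}\label{section:preliminaries}

\subsection{Mobile log pairs}
A \emph{model} of a $G$-variety is a projective $G$-variety together with an equivariant birational map to it. We use the same letter for a mobile linear system and for its proper transforms. If $\MM$ is a $G$-invariant mobile linear system and $X$ is a $G$-Fano model, we define $n=n(X)$ by $\MM\sim_{\QQ}-nK_X$, and we put $\DD=\frac1n\MM$. A \emph{center} is the center on $X$ of a divisor $E$ with discrepancy $a(E;X,\DD)<0$. We write $\DD^2$ for the intersection of two general members.

\begin{lemma}[{Noether--Fano inequality, \cite{Co95}, \cite[\S3.2]{CS16}}]\label{lemma:NF}
Let $\mathcal{X}$ be a set of $G$-Fano models of a $G$-variety. Suppose that for every $G$-invariant mobile linear system, the pair $(X,\DD)$ is canonical for some $X\in\mathcal{X}$. Then every model that is a $G$-Mori fibre space belongs to $\mathcal{X}$.
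\end{lemma}

In the other direction, if $X$ has an equivariant dominant rational map to $\PP^1$ with uniruled general fibres, then the relative Minimal Model Program shows that $X$ is not $G$-solid.

The first four assertions of the next lemma are recalled in \cite[\S2.2]{CDK}, see \cite{ACPS,Co00,Kawamata,Pukhlikov}. The last one is inversion of adjunction \cite{Kawakita}.

\begin{lemma}\label{lemma:local}
Let $Z$ be a center of a $G$-invariant mobile log pair $(X,\DD)$ on a terminal threefold.
\begin{enumerate}
\item If $Z$ is a curve or a smooth point, then $\mult_Z\DD>1$.
\item If $Z$ is a smooth point, then $\mult_Z\DD^2>4$. If its stabilizer acts irreducibly on the tangent space, then $\mult_Z\DD>2$.
\item If $Z$ is a node, then $\DD$ has multiplicity $>1$ along the exceptional quadric of its blow-up.
\item If $Z$ contains a point of type $\frac12(1,1,1)$, then $\DD$ has multiplicity $>\frac12$ along the exceptional plane of its blow-up. So this plane has negative discrepancy.
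\item If $Z$ lies in a surface $S$, and $X$ and $S$ are smooth at a general point of $Z$, then $(S,\DD|_S)$ is not log canonical along $Z$.
\end{enumerate}
\end{lemma}

\subsection{Lowering the degree}
The following two lemmas are standard in the Sarkisov program.

\begin{lemma}\label{lemma:swap}
Let $X$ be a $G$-Fano variety, and let $X'$ be a model that is a terminal Fano variety. Suppose that the prime divisors on $X'$ exceptional over $X$ form one $G$-orbit $E$, and that those on $X$ exceptional over $X'$ also form one $G$-orbit. Then $X'$ is $G$-minimal, and $n(X')<n(X)$ if and only if $a(E;X,\DD)<0$.
\end{lemma}

\begin{proof}
The ranks of $\mathrm{Cl}(X)^G$ and $\mathrm{Cl}(X')^G$ agree, as one sees on a common resolution. On this resolution, $K+\MM/n(X)$ is $\QQ$-linearly equivalent to the discrepancy divisor of $(X,\DD)$. Pushing forward to $X'$, we get $(1-n(X')/n(X))K_{X'}\sim_{\QQ}a(E;X,\DD)E$.
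\end{proof}

\begin{lemma}\label{lemma:untwist}
Let $X$ be a $G$-Fano variety, and let $\widetilde X\to X$ be an equivariant birational morphism with $G$-irreducible exceptional divisor $E$. Suppose that $\widetilde X$ is terminal, $-K_{\widetilde X}$ is nef and big, and $E$ is not contracted on the anticanonical model $\overline X$. Let $\tau\in\mathrm{Aut}(\overline X)$ normalize $G$ and induce a non-biregular selfmap of $X$. If $a(E;X,\DD)<0$, then replacing $\MM$ by $\tau(\MM)$ lowers $n$.
\end{lemma}

\begin{proof}
On $\widetilde X$ we have $\DD\sim_{\QQ}-K_{\widetilde X}-\delta E$ with $\delta>0$. A $K$-trivial curve that is not contracted on $X$ meets $E$ positively, so it lies in the base locus of $\MM$. Hence $\widetilde X\to\overline X$ is small. A selfmap of $X$ that is an isomorphism in codimension one is biregular, so $\tau(E)\neq E$. Now apply Lemma~\ref{lemma:swap}.
\end{proof}

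\section{Newton polytopes and toric models}\label{section:toric}

The first assertion of the next lemma is well known, cf. \cite[Lemma~2.29]{CS08}.

\begin{lemma}\label{lemma:product}
Let $V=(\PP^1)^d$. If $\Delta$ is an effective $\QQ$-divisor of degree at most $1$ in each variable, then $(V,\Delta)$ is log canonical. If $\mathcal{B}$ is a positive rational multiple of a mobile linear system, and $\mathcal B$ has degree at most $1$ in each variable, then $(V,\mathcal{B})$ is canonical.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $S$ be any fibre of the first projection, and write $\Delta=cS+\Delta'$ with $S\not\subset\mathrm{Supp}\,\Delta'$. Then $c\leqslant1$. By induction and inversion of adjunction, $(V,S+\Delta')$ is log canonical near $S$. This proves the first assertion. It also shows that $(V,S+\mathcal{B})$ is log canonical near $S$, so no center of $(V,\mathcal{B})$ lies in a fibre. A center that dominates $\PP^1$ is excluded by induction, after restricting to a general fibre.
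\end{proof}

Let $G\subset\TT\rtimes\mathrm{GL}(N)$, where $d=\dim\TT\geqslant 2$ and $\WW$ acts irreducibly on $N\otimes\QQ$. Let $N'\supset N$ be the cocharacter lattice of $\TT/\Gamma$. Fix a $G$-invariant mobile linear system $\MM$ on a model of $\TT$. Its general member is given by a Laurent polynomial $f$. Let $Q$ be the Newton polytope of $f$, translated so that its centroid is $0$. Then $Q$ is $\WW$-invariant and is not a point, so it has dimension $d$. For $v\in N\otimes\QQ$, put
$$
h(v)=-\min_{x\in Q}\langle x,v\rangle,\qquad w(v)=h(v)+h(-v).
$$
Both functions are convex and $\WW$-invariant, and $w(v)$ is the width of $Q$ with respect to $v$.

Let $n$ be the minimum of $h$ on $N\setminus0$. Among the vectors where it is attained, choose one, $v_0$, that is shortest for a $\WW$-invariant Euclidean norm. Let $X_{\MM}$ be the toric variety given by the fan over the faces of $\mathrm{conv}(\WW v_0)$.

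\begin{lemma}\label{lemma:model}
The variety $X_{\MM}$ is a $G$-Fano model of $\TT$ with $n(X_{\MM})=n$. All toric divisors over it have non-negative discrepancy with respect to $(X_{\MM},\DD)$.
\end{lemma}

\begin{proof}
A non-zero lattice point of $\mathrm{conv}(\WW v_0)$ other than a vertex would satisfy $h\leqslant n$ and be shorter than $v_0$. So there is no such point, and $X_{\MM}$ is a terminal Fano variety. It is $G$-minimal because its boundary divisors form one orbit. On every toric model, we have $\MM\sim_{\QQ}\sum h(v)D_v$, where $v$ runs through the primitive generators of the rays and $D_v$ is the corresponding divisor. Hence $n(X_{\MM})=n$, and the discrepancy of $D_v$ is $h(v)/n-1\geqslant0$.
\end{proof}

\begin{proposition}\label{proposition:width}
If $w(u)\leqslant n$ for some $u\in N'\setminus0$, then $(X_{\MM},\DD)$ is canonical.
\end{proposition}

\begin{proof}
Choose linearly independent vectors $u_1,\ldots,u_d\in\WW u$. They define an isogeny $\mathbb{G}_m^d\to\TT/\Gamma$. Put
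$$
F=\prod_{\gamma\in\Gamma}\gamma^*f,\qquad c=\frac{1}{n|\Gamma|}.
$$
Then $F$ descends to $\TT/\Gamma$. Up to a monomial factor, its pull-back to $\mathbb{G}_m^d$ is a polynomial of degree $|\Gamma|w(u)\leqslant 1/c$ in each variable. As $f$ varies, these polynomials span a mobile linear system. Since $\MM$ is $\Gamma$-invariant, the order of a general $F$ along any divisor over $\TT$ is $|\Gamma|$ times the order of $\MM$. Being canonical is an \'etale local property, so $(\TT,\DD)$ is canonical by Lemma~\ref{lemma:product}.

Suppose that $a(E;X_{\MM},\DD)<0$. Take a toric resolution $\widetilde X$ of $X_{\MM}$ whose fan refines the normal fan of $Q$. Let $B$ be its boundary, and let $\Delta$ be the closure in $\widetilde X$ of the divisor $c\,\mathrm{div}(F)$ on $\TT$. The support of $\Delta$ contains no torus orbit. By Lemma~\ref{lemma:model}, we have $a(E;\widetilde X,\Delta)<0$. The center of $E$ lies in $B$, so $a(E;\widetilde X,B+\Delta)<-1$. Let $O$ be the orbit that contains the generic point of this center. Applying inversion of adjunction repeatedly, we see that $(O,\Delta|_O)$ is not log canonical.

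The pull-back of $\Delta|_O$ under the quotient map $\TT\to O$ is $c\,\mathrm{div}(F_0)$, where $F_0$ is the sum of the terms of $F$ on one face of its Newton polytope. Then $F_0$ is $\Gamma$-invariant and satisfies the same degree bounds as $F$. So $(\TT,c\,\mathrm{div}(F_0))$ is log canonical by Lemma~\ref{lemma:product}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:all}]
We have $v_0/m\in N'$. Since $Q$ has centroid $0$, the classical inequality of Minkowski and Radon gives $-Q\subset dQ$, so $w(v_0)\leqslant(d+1)n$. If $-v_0\in\WW v_0$, then $w(v_0)=2n$. Under either hypothesis, $w(v_0/m)\leqslant n$. Now apply Proposition~\ref{proposition:width} and Lemma~\ref{lemma:NF}.
\end{proof}

\begin{example}\label{example:sharp}
In the following cases, $\WW$ is irreducible but $X$ is not $G$-solid.
\begin{enumerate}
\item Let $X=\PP^d$ with $d+1$ prime, and let $m\leqslant d$. Let $G$ be generated by $\TT[m]$ and the cyclic shift of coordinates. If $\zeta$ is a primitive $(d+1)$-th root of unity, then $\sum x_j^m$ and $\sum\zeta^jx_j^m$ span an invariant pencil of Fano hypersurfaces.
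\item Let $X=Y_{24}$, and let $G\cong\Sym\times\mumu_2$ be the stabilizer of $1\in\TT$. In the coordinates $x_j=(t_j+1)/(t_j-1)$, the threefold becomes the Segre cubic $e_1(x)+e_3(x)=0$, cf. \cite{CTZ}. Here and below, $e_k$ is the $k$-th elementary symmetric function. The function $e_1(x)$ gives an equivariant fibration into cubic surfaces.
\item Let $X=V_4$, and let $G\cong\Sym\times\mumu_2$ be the stabilizer of $1\in\TT$. The sections $\sum\lambda_j(x_j+y_j)=0$ with $\sum\lambda_j=0$ form an invariant pencil of quartic del Pezzo surfaces.
\item Let $X=V_6$ with toric coordinates $s_j$, and let $G$ be the group of order $96$ generated by $(-1,-1,-1)$ and the stabilizer of $1\in\TT$. The function $\prod(s_j-1)/(s_j+1)$ gives an equivariant fibration into sextic del Pezzo surfaces.
\end{enumerate}
\end{example}

\section{Lattices of rank three}\label{section:three}

Now let $d=3$ and $\WW\supset\Alt$. We may assume that $\WW$ acts on $\QQ^3$ by signed permutation matrices. Every invariant lattice is a multiple of one of the three cubic lattices
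$$
\ZZ^3,\qquad L=\{v\in\ZZ^3: v_1+v_2+v_3\text{ is even}\},\qquad L^*=\{v\in\ZZ^3: v_1\equiv v_2\equiv v_3\bmod 2\}.
$$
By \cite[\S\S3.1 and 4]{CDK}, the toric $G$-Fano models of $\TT$ are among those in the table below. Its last column lists the invariant lattices $N'\supsetneq N$ that contain no $\frac1mN$ with $m\geqslant2$, together with $|\Gamma|=[N':N]$. They are found by taking the smallest multiple of each cubic lattice that contains $N$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
$N$&Model and $v_0$&$N'$ and $|\Gamma|$\\
\hline\hline
$\ZZ^3$&$V_6$: $(1,0,0)$&$\frac12L^*$: $2$;\quad $\frac12L$: $4$\\
\hline
$L$&$Y_{24}$: $(1,1,0)$&$\ZZ^3$: $2$;\quad $\frac12L^*$: $4$\\
\hline
$L^*$&$X_{24}$: $(2,0,0)$;\quad $V_4$ or $\PP^3$: $\pm(1,1,1)$&$\ZZ^3$: $4$;\quad $\frac12L$: $16$\\
\hline
\end{tabular}
\end{center}

In the last row, $V_4$ occurs if $\WW$ is transitive on the eight vectors $(\pm1,\pm1,\pm1)$, and $\PP^3$ occurs otherwise.

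\begin{proposition}\label{proposition:large}
If $X$ is $V_6$ or $Y_{24}$, and $|\Gamma|>4$, then $X$ is $G$-birationally super-rigid. If $V_4$ is $G$-minimal and $\Gamma\neq1$, then $V_4$ is $G$-solid and $\mathcal{P}_G(V_4)=\{V_4,X_{24}\}$.
\end{proposition}

\begin{proof}
We have to show that $(X_{\MM},\DD)$ is canonical. In all these cases $w(v_0)=2n$, so Proposition~\ref{proposition:width} applies if $N'\supset\frac1mN$ for some $m\geqslant 2$. Thus we may assume that $N=L^*$, and that $N'$ is $\ZZ^3$ or $\frac12L$. If $X_{\MM}=X_{24}$, take $u=(1,0,0)$. If $X_{\MM}=V_4$ and $N'=\frac12L$, take $u=\frac14(1,1,1)+\frac14(1,1,-1)$.

It remains to treat $X_{\MM}=V_4$ and $N'=\ZZ^3$. Then $\Gamma\cong\mumu_2^2$ changes the signs of the pairs $(x_j,y_j)$. Let $H$ be the hyperplane class, so that $\DD\sim_{\QQ}2H$ and $H\cdot\DD^2=16$. Put $s_j=x_j/y_j$. By Lemma~\ref{lemma:model}, the multiplicity $\mu$ of $\DD$ along the exceptional quadric over a node is at most $1$. So the nodes are not centers.

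Let $\Pi$ be one of the eight boundary planes. Its stabilizer has no invariant point or line in $\Pi$. As $\DD|_\Pi$ has degree $2$, no curve has coefficient $>1$ in it. By the connectedness theorem of Koll\'ar and Shokurov, the non-log canonical locus of $(\Pi,\DD|_\Pi)$ is at most one point, so it is empty. Hence every center meets $\TT$.

The $\Gamma$-orbit of a point of $\TT$ consists of four points, and it is the intersection of $V_4$ with a plane $\{x_j=s_jy_j\}$. If these points were centers, a general hyperplane through them would give $16=H\cdot\DD^2>16$.

Finally, let $Z$ be the $G$-orbit of a curve that is a center. Then $H\cdot Z<16$. The line bundle $2H$ is generated by $\Gamma$-invariant sections, and one of them, $x_1y_1$, cuts out the boundary. So the normalization of $Z/\Gamma$ has at most $\frac12H\cdot Z<8$ points over the boundary. The orders of $s_1,s_2,s_3$ at these points form a $\WW$-invariant set of non-zero vectors. Every $\WW$-orbit of length $<8$ lies on the coordinate axes, and the axes correspond to the exceptional quadrics over the nodes. Thus the proper transform of $Z$ meets such a quadric $\{x_2y_2=x_3y_3\}\subset\PP^3$ in a point of its open orbit. It also contains the image of this point under $(x_2,y_2)\mapsto(-x_2,-y_2)$. These two points do not lie on a ruling. A general conic through them gives $2\mu\geqslant2\mult_Z\DD>2$, which is a contradiction.
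\end{proof}

\section{Small groups acting on $Y_{24}$}\label{section:small}

In this section and the next two, $Y=Y_{24}$, $\WW\supset\Alt$ and $|\Gamma|\leqslant4$. By the table, $\Gamma$ lies in the group $\mumu_4=\{(\zeta,\zeta,\zeta,\zeta):\zeta^4=1\}$. The group $G_Y$ is generated by $\TT$, the permutations of the $t_j$, and the inversion $t\mapsto 1/t$. Let $H_j$ be the class of a fibre of $t_j$. Then $H=\sum H_j=-K_Y$ and $H^3=24$. The fibres over $\CC^*$ are smooth sextic del Pezzo surfaces. The singular points of $Y$ are the six nodes obtained from $(0,0,\infty,\infty)$ by permutations.

Let $G_0$ be the normal subgroup of $G$ generated by the elements of order $3$.

\begin{lemma}\label{lemma:groups}
Up to conjugation by $\TT$, there are two possibilities for $G_0$. Either $G_0=\Alt$ acts by permutations, or $G_0\cong\SL$ acts by signed permutation matrices and its center is $\{\pm1\}\subset\mumu_4$. In both cases, $t_1$ is invariant under an element $\rho\in G_0$ of order $3$.
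\end{lemma}

\begin{proof}
The group $G_0$ is a central extension of $\Alt$ by a $2$-group, and its abelianization has odd order. Since the Schur multiplier of $\Alt$ has order $2$, it is $\Alt$ or $\SL$. It acts on $\CC^4\supset\TT$ by monomial matrices whose non-zero entries have product $1$. Such a matrix of order $3$ fixes one coordinate. Hence $\CC^4$ is induced from the trivial character of $\mumu_3$, or from the character of order $2$ of $\mumu_6$.
\end{proof}

\begin{lemma}\label{lemma:centers}
Every center of $(Y,\DD)$ meets $\TT$. The union $Z$ of the curves that are centers is either empty, or $G_0$-irreducible with $H_j\cdot Z=3$ for all $j$.
\end{lemma}

\begin{proof}
Each boundary divisor is $\PP^1\times\PP^1$, and $\DD$ restricts to it with bidegree $(1,1)$. By Lemmas~\ref{lemma:product} and \ref{lemma:local}(5), a center in the boundary is a node. As in \cite[\S6.1]{CDK}, the nodes are excluded by Lemma~\ref{lemma:local}(3), because a boundary divisor is covered by conics through two nodes.

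On a general fibre $S$ of $t_1$, the mobile system $\DD|_S$ has self-intersection $6$. Hence $H_1\cdot Z\leqslant5$. The fixed locus of $\rho$ in $\TT$ is a translate of the curve $(a^{-3},a,a,a)$. The $G_0$-orbit of this curve has $H_1$-degree at least $6$, so it is not in $Z$. Thus $\rho$ acts freely on $Z\cap S$. So each $G_0$-irreducible component of $Z$ has $H_1$-degree divisible by $3$. Its four degrees are equal, and therefore positive.
\end{proof}

\section{Two equivariant birational maps}\label{section:links}

In this section, $G_0\cong\SL$, and $Q_8\subset G_0$ is the quaternion subgroup. The functions $s_j=t_1t_{j+1}$, $j=1,2,3$, identify $\TT/\{\pm1\}$ with the torus of $V_6$, and $t_1^2=s_1s_2s_3$. An element of order $4$ in $Q_8$ has square $-1$. So it changes the sign of one $s_j$ and inverts the other two up to constants. Thus $Q_8/\{\pm1\}$ acts faithfully on each factor of $V_6$.

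We distinguish two kinds of $G_0$-invariant curves $Z\subset Y$.
\begin{itemize}
\item \emph{Type I}: the closure of $\Lambda\cap\TT$ for a two-dimensional subrepresentation $\Lambda\subset\CC^4$, or the image of such a curve under the inversion.
\item \emph{Type II}: the closure of the preimage in $\TT$ of an invariant irreducible curve of degree $(1,1,1)$ in $V_6$.
\end{itemize}
Curves of type I exist, since the faithful irreducible representations of $\SL$ have dimension two. For type II, let $\Alt$ act on $\PP^1$, and let $s_j$ be a coordinate whose zero and pole are the fixed points of the $j$-th involution. Let $\Alt$ act on $(\PP^1)^3$ diagonally, while permuting the factors as it permutes the involutions. This action preserves the diagonal. Its lifts to $\TT$ form a group isomorphic to $\SL$, which is conjugate to $G_0$ by Lemma~\ref{lemma:groups}.

We assume below that $Z$ is $G$-invariant. Let $E_Z$ be the exceptional divisor of the blow-up of the smooth curve $Z\cap\TT$.

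\subsection{The threefold $Y_6$}
Let $Z$ be of type I. The inversion commutes with $G_0$, so we may assume that $Z\cap\TT=\Lambda\cap\TT$. Write the vectors of the annihilator $\Lambda^\perp$ as $y=(y_1,\ldots,y_4)$. Since $\Alt$ is $2$-transitive, the $t_j$ are pairwise non-proportional on $\Lambda$, and so are the $y_j$ on $\Lambda^\perp$. The curve $Z$ meets the boundary in the four permutations of $(0,\infty,\infty,\infty)$. Hence $G$ acts by monomial matrices preserving $\Lambda$. Since $\Sym$ has no orbit of length $4$ on $\PP^1$, we get $\WW=\Alt$ and $|G|\leqslant48$.

The blow-up of $\TT$ along $Z$ is $\{\sum y_jt_j=0\}\subset\TT\times\PP(\Lambda^\perp)$. Putting $z_j=y_jt_j$, we identify its open subset $U=\{\prod y_j\neq0\}$ with the corresponding open subset of the quartic threefold
$$
\overline Y=\Big\{y\in\Lambda^\perp,\ \sum z_j=0,\ y_1y_2y_3y_4=z_1z_2z_3z_4\Big\}\subset\PP^4.
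$$
This quartic is smooth where $y\neq0$. The complement of $U$ in $\overline Y$ consists of the planes $\Pi_{ij}=\{y_i=z_j=0\}$. The formulas $t_k=z_k/y_k$ show that $\Pi_{ij}$ is the boundary divisor $\{t_i=\infty,\,t_j=0\}$ of $Y$ if $i\neq j$. They also show that $\Pi_{ii}$ is the prime divisor $\{y_i=0\}$ on the blow-up of $\TT$.

We contract the four planes $\Pi_{ii}$ by a parallel unprojection, cf. \cite{NP}. Adjoin variables $u_1,\ldots,u_4$ of weight $2$, and define $Y_6\subset\PP(1^5,2^4)$ by
$$
u_iz_i=y_jy_ky_l,\qquad u_iy_i=z_jz_kz_l,\qquad u_iu_j=y_ky_lz_kz_l,
$$
where $\{i,j,k,l\}=\{1,2,3,4\}$. The group $G$ permutes the $z_j$, and acts monomially on the $y_j$ and the $u_j$. There are three kinds of points on $Y_6$.
\begin{itemize}
\item The locus $y\neq0$ projects isomorphically onto $\overline Y\setminus\bigcup\Pi_{ii}$, so it is smooth.
\item If $y=0$ and $z\neq0$, then exactly two $z_j$ are non-zero, say $z_3$ and $z_4$. Eliminating $u_3,u_4,z_1,z_2$, we are left with
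$$
u_1u_2=y_3y_4z_3z_4,\qquad u_1y_1+u_2y_2+z_3z_4(z_3+z_4)=0.
$$
So this part of $\{y=0\}$ consists of the $u_1$-axis and the $u_2$-axis. The only singular point of $Y_6$ on it is a node at $u=0$.
\item The locus $y=z=0$ consists of the four coordinate points $P_i$ of the $u_i$. At $P_1$, the functions $y_2,z_2,z_3$ are orbifold coordinates, and $y_1,z_1$ have order $3$. So $P_1$ has type $\frac12(1,1,1)$, and the exceptional plane of its blow-up is $\Pi_{11}$.
\end{itemize}
Thus $Y_6$ is a terminal Fano threefold with $-K_{Y_6}=\mathcal{O}(1)$. Its blow-up at the $P_i$ maps birationally to $\overline Y$ by anticanonical sections, so $-K_{Y_6}^3=4+4\cdot\frac12=6$. The only divisor on $Y_6$ exceptional over $Y$ is $E_Z$, and the divisors on $Y$ exceptional over $Y_6$ are the $\Pi_{ii}$. So Lemma~\ref{lemma:swap} applies.

\subsection{The threefold $Y_8$}
Let $Z$ be of type II. Identify the factors of $V_6$ with $\PP(\CC^2)$ so that the image of $Z$ is the diagonal. Let $q_j$ be the quadratic form whose roots are the zero and the pole of $s_j$. These are the fixed points of the three involutions in $Q_8/\{\pm1\}$, so the six roots are distinct. The curve $Z$ has genus $2$ and passes through the six nodes. An element of $G_Y$ that fixes all nodes lies in $\TT$. Hence $G$ acts faithfully on $Z$, and $|G|\leqslant48$.

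Consider vectors $p_1,p_2,p_3\in\CC^2$ with $p_1+p_2+p_3=0$, and put
$$
Y_8=\big\{a_2a_3=q_1(p_1),\ a_1a_3=q_2(p_2),\ a_1a_2=q_3(p_3)\big\}\subset\PP^6.
$$
The map $p\mapsto([p_1],[p_2],[p_3])$ identifies the locus in $\PP^3$ where all $p_j\neq0$ with an open subset of the blow-up of the diagonal in $V_6$. The complement of this subset consists of the proper transforms of the three surfaces $[p_i]=[p_j]$. Both $Y_8$ and $\TT$ are obtained birationally by taking the square root of $s_1s_2s_3$. So $\{a_1a_2a_3\neq0\}\subset Y_8$ is the blow-up of $\TT$ along $Z$ with the preimages of these three surfaces removed.

The group $G$ acts on $V_6$ through $\mathrm{PGL}_2(\CC)\times\mathfrak{S}_3$. Each of its elements lifts to a linear map of $p$ that permutes the $q_j(p_j)$ up to scalars, and this map extends monomially to $a$ in two ways. Hence $G$ acts biregularly on $Y_8$. The group $Q_8$ acts on each $p_j$ by its two-dimensional representation, and on the $a_j$ by its three non-trivial characters.

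At a singular point there is $\lambda\neq0$ such that $\lambda_ia_j+\lambda_ja_i=0$ for $i\neq j$, and the three linear forms $\lambda_j\,dq_j(p_j)$ coincide. If all $\lambda_j\neq0$, then $a=0$, and these forms vanish at three distinct roots, which is impossible. If, say, $\lambda_1\neq0=\lambda_3$, then $p_1=0$, and either $p_2=0$ or $a_2=a_3=0$. In both cases $p=0$. So the singular points are the three coordinate points of the $a_j$. In the chart $a_1=1$, the equation is
$$
q_1(p_1)=q_2(p_2)\,q_3(p_1+p_2).
$$
This is a terminal point of type $cA_3$, so $Y_8$ is a terminal Fano threefold of degree $8$. The blow-up with weight $2$ on $p_1$ and weight $1$ on $p_2$ has discrepancy $1$ and exceptional divisor
$$
F_1=\{q_1(p_1)=q_2(p_2)q_3(p_2)\}\subset\PP(2,2,1,1).
$$
It maps with degree two onto the surface $[p_2]=[p_3]$, so it is the preimage of this surface in $\TT$. Define $F_2$ and $F_3$ in the same way.

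The divisor $a_1=0$ consists of four quadric surfaces. Along each of them, $(s_1,s_2,s_3)$ has orders $(0,\pm1,\pm1)$. The unit $s_2^{\pm1}/s_3^{\pm1}$ restricts to $a_3/a_2$ times a function of $s_1$, so it is algebraically independent of $s_1$. Thus the twelve components of $a_1a_2a_3=0$ are the boundary divisors of $Y$. Therefore Lemma~\ref{lemma:swap} applies, with the orbits $E_Z$ and $\{F_1,F_2,F_3\}$.

\section{Proof of Theorem~\ref{theorem:Y}}\label{section:proof-Y}

The condition $\WW\supset\Alt$ is necessary by Theorem~\ref{theorem:CDK}. It implies that $Y$ is $G$-minimal and that $G$-fixed points lie in $\TT$. If there is such a point, then $Y$ is not $G$-solid by Example~\ref{example:sharp}(2). If $|\Gamma|>4$, then $Y$ is $G$-birationally super-rigid by Proposition~\ref{proposition:large}. So the theorem follows from Propositions~\ref{proposition:A4} and \ref{proposition:SL} below. We keep the notation of Section~\ref{section:small}. In particular, $Z$ is the curve from Lemma~\ref{lemma:centers}.

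\subsection{The case $G_0=\Alt$}
The fixed locus of $\Alt$ is $\mumu_4\subset\TT$. The normalizer of $\Alt$ in $G_Y$ is $\Sym\times\mathrm{D}_8$, where the dihedral group $\mathrm{D}_8$ is generated by $t\mapsto it$ and $t\mapsto1/t$. We assume that $G$ has no fixed point.

Let $\pi\colon Y\to\PP^3=Y/\Sym$ send $t$ to the binary quartic with roots $t_1,\ldots,t_4$. This morphism is finite, and $\pi^*\mathcal{O}(1)=H$.

\begin{lemma}\label{lemma:A4-points}
The set of points that are centers is either empty, or a $G$-orbit $\{\zeta,i\zeta\}\subset\mumu_4$.
\end{lemma}

\begin{proof}
Let $P\in\TT$ be a center. Its $\Alt$-orbit has length $1$, $4$, $6$ or $12$. In the last two cases, the pull-back of a general plane through $\pi(P)$ gives $24=H\cdot\DD^2>6\cdot4$, which is absurd.

Suppose that $P=(a,a,a,b)$ with $b\neq a$. The surface $S=\{t_1=a\}$ contains three points of the orbit. They are the vertices of the triangle formed by the conics $C_j=\{t_j=a\}\subset S$, $j=2,3,4$. This triangle is a log canonical divisor in $|-K_S|$. By Lemma~\ref{lemma:local}(5), there is a $\rho$-invariant effective divisor $\Delta\sim_{\QQ}-K_S$ that is not log canonical at the vertices. Subtracting a multiple of the triangle and rescaling, we may assume that its support contains no $C_j$. Since $\Delta$ has multiplicity $>1$ at two points of $C_2$, we get $2=\Delta\cdot C_2>2$.

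Hence $P\in\mumu_4$, and $\mult_P\DD>2$ by Lemma~\ref{lemma:local}(2). We may assume that $P=1$. The surface $\{(x,y,1/y,1/x)\}\cong\PP^1\times\PP^1$ is covered by curves of bidegree $(1,1)$ through $P$ and $-P$. These curves have $H$-degree $4$, so $-P$ is not a center. As $G$ has no fixed point, the assertion follows.
\end{proof}

\begin{lemma}\label{lemma:involution}
Suppose that $\{\zeta,i\zeta\}$ is a $G$-orbit. Then $G$ commutes with a non-biregular involution $\tau\in\mathrm{Bir}(Y)$, which lowers $n$ if these two points are centers.
\end{lemma}

\begin{proof}
We may assume that $\zeta=1$. In the coordinates $x_j=e^{\pi i/4}(t_j-1)/(t_j-i)$, the two points are $0$ and $\infty$, and $Y$ is given by
$$
e_1(x)-\sqrt2\,e_2(x)+e_3(x)=0.
$$
The group $G$ acts by compositions of permutations and $x\mapsto1/x$. It commutes with the involution $\tau\colon x\mapsto\frac{e_1(x)}{e_3(x)}\,x$, which contracts the divisor $e_1=0$. Let $\widetilde Y$ be the blow-up of the two points. Then $-K_{\widetilde Y}^3=8$, and the monomials $x_jx_k$, $j\neq k$, span a free subsystem of $|-K_{\widetilde Y}|$. Since $\tau$ fixes their ratios, it acts biregularly on the anticanonical model. Now apply Lemmas~\ref{lemma:local}(2) and \ref{lemma:untwist}.
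\end{proof}

The next proof adapts the exclusion of lines on a sextic double solid \cite{Iskovskikh} to $Y/\Alt$.

\begin{lemma}\label{lemma:A4-curves}
Suppose that $Z\neq\varnothing$. Then $\ell=\pi(Z)$ is a pencil of binary quartics without base points. Its non-reduced members are $\{0,0,\infty,\infty\}$ and two members of type $(3,1)$. The scheme $\pi^{-1}(\ell)$ is a nodal curve $Z\cup Z'$, where $Z\cong Z'\cong\PP^1$.
\end{lemma}

\begin{proof}
Suppose that an involution in $\Alt$ fixes a component of $Z$ pointwise. Then $Z$ is the orbit of the curve $(x,x,\epsilon/x,\epsilon/x)$, where $\epsilon=\pm1$. On the surface $\{(x,y,\epsilon/y,\epsilon/x)\}$, the class $H$ has bidegree $(2,2)$, and there are two components of $Z$ of bidegree $(1,1)$. This contradicts $\mult_Z\DD>1$. Elements of order $3$ were treated in Lemma~\ref{lemma:centers}, so $\Alt$ acts generically freely on $Z$. As $H\cdot Z=12$, the curve $Z/\Alt$ maps isomorphically onto a line $\ell$.

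The product of the roots is $1$, so the fixed part of the pencil $\ell$ has degree at most $2$. If it is a double root $\alpha$, then $Z$ consists of the six conics $\{t_j=t_k=\alpha\}$. Three of them form an anticanonical divisor on the surface $\{t_1=\alpha\}$, which again contradicts $\mult_Z\DD>1$.

So a general member of $\ell$ is reduced. Then $\pi^{-1}(\ell)$ is a reduced curve $Z\cup Z'$, where $Z'$ is the image of $Z$ under a transposition. Let $S$ be the preimage of a general plane through $\ell$. It is a normal surface, and $H|_S\sim Z+Z'$. Put $k=Z\cdot Z'$, and write $\DD|_S=mZ+m'Z'+\Omega$, where $\Omega$ has no components in $Z\cup Z'$. Then $m>1$ and $m+m'\leqslant2$, and
$$
0\leqslant\Omega\cdot Z'=(1-m)k+(1-m')(12-k).
$$
Hence $k<12$. Every point of $\pi^{-1}(\ell)$ over a non-reduced member lies on both $Z$ and $Z'$. If it is a node of $\pi^{-1}(\ell)$ and a smooth point of $Y$, then $S$ is smooth there, and the point contributes $1$ to $k$.

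The moving part of $\ell$ gives a cover $\varphi\colon\PP^1\to\ell$ whose monodromy consists of even permutations. So $\deg\varphi\neq2$. Suppose that $\deg\varphi=3$, and let $\alpha\in\CC^*$ be the fixed root. Then all ramification of $\varphi$ is total. If $\varphi$ is ramified at $\alpha$, then $(\alpha,\alpha,\alpha,\alpha)$ is the only point of $Z\cap\mumu_4$, so it is fixed by $G$, which is excluded. Otherwise $\ell$ has a member of type $(2,1,1)$ with double root $\alpha$. Over it lie twelve nodes of $\pi^{-1}(\ell)$, locally of the form $(t_1-\alpha)(t_2-\alpha)=0$. They give $k\geqslant12$.

Thus $\deg\varphi=4$. There are three ramified fibres, each of type $(3,1)$ or $(2,2)$. Choose local coordinates $z$ at the ramification points in which $\varphi$ is $z^3$ or $z^2$. Then $\pi^{-1}(\ell)$ is locally given by
$$
e_1(z_1,z_2,z_3)=e_2(z_1,z_2,z_3)=0\qquad\text{or}\qquad z_1+z_2=z_3+z_4=z_1^2-z_3^2=0.
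$$
Both curves are nodal. So a fibre of type $(3,1)$ contributes $4$ to $k$, and a fibre of type $(2,2)$ contributes $6$ unless it is $\{0,0,\infty,\infty\}$. The three local monodromies have product $1$ in $\Alt$, so the number of $3$-cycles among them is not one. Now $k<12$ leaves only the stated case. The monodromy group is then $\Alt$, and $Z$ is rational by the Riemann--Hurwitz formula.
\end{proof}

\begin{lemma}\label{lemma:A4-untwist}
Suppose that $Z\neq\varnothing$. Then $G$ has an orbit $\{\zeta,i\zeta\}$, and $n$ is lowered by a birational selfmap of $Y$ that normalizes $G$.
\end{lemma}

\begin{proof}
The curve $Z$ contains the six nodes and meets $\TT$. So its stabilizer in $\Sym\times\mathrm{D}_8$ acts faithfully on $Z\cong\PP^1$. This stabilizer normalizes $\Alt$ and contains $G\neq\Alt$. Hence it equals $G$, and $G\cong\Sym$.

Up to a permutation, an element $g\in G\setminus\Alt$ acts as $t\mapsto-t$ or $t\mapsto\pm i/t$. In the first case, it swaps the two members of type $(3,1)$. The difference of the corresponding monic polynomials in $z$ is then odd and non-zero. This is impossible, since it must be a multiple of $z^2\in\ell$. So we are in the second case, which gives the required orbit. Moreover, $g$ has two eigenspaces of dimension two on $H^0(\PP^3,\mathcal{O}(1))$, and it acts non-trivially on $\ell=Z/\Alt$. Therefore it acts non-trivially on the pencil $\mathcal{P}\subset|H|$ of preimages of planes through $\ell$.

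At the node $(0,0,\infty,\infty)$, the pencil $\mathcal{P}$ is generated by equations with linear parts $t_1+t_2$ and $t_3^{-1}+t_4^{-1}$. Blow up the six nodes. Then $Z$ and $Z'$ cross each exceptional quadric transversally, at two points that are not on a ruling. Next blow up $Z$, and flop the twelve rulings that meet $Z$. The quadrics become planes with normal bundle $\mathcal{O}(-2)$, which we contract. We obtain a morphism $\widetilde Y\to Y$ with one exceptional divisor, where $\widetilde Y$ has six points of type $\frac12(1,1,1)$.

On $\widetilde Y$, we have $\mathcal{P}\subset|-K_{\widetilde Y}|$. The base scheme of $\mathcal{P}$ is $Z'$. It passes through the six singular points and is smooth in the orbifold charts. Let $\Sigma\subset Z'$ be the sum of these points. By adjunction, $-K_{\widetilde Y}|_{Z'}=K_{Z'}+\frac12\Sigma$, which has degree $1$. So $-K_{\widetilde Y}$ is nef and big.

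Let $R$ be the anticanonical ring of $\widetilde Y$, and let $x,y\in R_1$ span $\mathcal{P}$. These sections are $\Alt$-invariant. By Kawamata--Viehweg vanishing and Serre duality, $H^1$ and $H^2$ of all multiples of $K_{\widetilde Y}$ vanish. So the Koszul complex shows that $x,y$ is a regular sequence, and gives an $\Alt$-equivariant isomorphism
$$
R/(x,y)\cong\bigoplus_{r\geqslant0}H^0\big(Z',rK_{Z'}+\lfloor r/2\rfloor\Sigma\big).
$$
Here $\Sigma$ is the set of vertices of an octahedron. Let $q_1,q_2,q_3$ vanish on the pairs of opposite vertices, and let $z$ be a coordinate on $Z'$. The ring on the right is generated by
$$
u_j=\frac{q_j\,dz^2}{q_1q_2q_3},\qquad v=\frac{dz^3}{q_1q_2q_3}.
$$
For a suitable scaling of the $q_j$, the relations are $\sum u_j^2=0$ and $v^2=u_1u_2u_3$. The group $\Alt$ fixes $v$, and acts on the $u_j$ by cyclic permutations and even sign changes.

Lift the spans of the $u_j$ and of $v$ to $G$-invariant subspaces of $R$. Then $R$ is the quotient of $\CC[x,y,u_1,u_2,u_3,v]$ by two $\Alt$-invariant relations of degrees $4$ and $6$. They have degree at most $3$ in $u$, so they involve $u$ only through $\sum u_j^2$ and $u_1u_2u_3$. Hence the transposition $\tau$ of $u_1$ and $u_2$ is an automorphism of $R$. The group $G$ normalizes $\Alt$, so it acts on $u$ by multiples of signed permutation matrices. Thus its commutators with $\tau$ lie in $\Alt$, and $\tau$ normalizes $G$.

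If $\tau$ were biregular on $Y$, it would preserve $Z$, so it would lie in $G$. It acts trivially on $\mathcal{P}$, so it would lie in $\Alt$. But it induces an outer automorphism of $\Alt$. So Lemma~\ref{lemma:untwist} applies.
\end{proof}

The values of $n$ form a discrete set, so it can be lowered only finitely many times. Together with Lemma~\ref{lemma:NF}, the four lemmas give the following result.

\begin{proposition}\label{proposition:A4}
If $G_0=\Alt$ and $G$ has no fixed point, then $Y$ is $G$-birationally rigid. It fails to be $G$-birationally super-rigid if and only if $G$ has an orbit $\{\zeta,i\zeta\}\subset\mumu_4$. In this case $|G|\leqslant48$.
\end{proposition}

\subsection{The case $G_0\cong\SL$}
We use two elementary facts. The proper subgroups of $G_0$ of index at most $7$ are $Q_8$, $\mumu_6$ and $\mumu_4$, of indices $3$, $4$ and $6$, and they all contain $-1$. If $Q_8$ acts on a smooth irreducible curve of genus at most one, then $-1$ acts trivially.

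\begin{lemma}\label{lemma:SL-Y}
Every center of $(Y,\DD)$ is a $G$-invariant curve of type I or II.
\end{lemma}

\begin{proof}
Suppose that a point of $\TT$ is a center. Its $Q_8$-orbit has eight points, which map to four points of $V_6\subset\PP^7$. Choose three of the latter, and let $\Sigma\subset\TT$ be the six points above them. We claim that
$$
\sum_{P\in\Sigma}\mult_PC\leqslant H\cdot C
$$
for every irreducible curve $C$ that meets $\TT$. Applied to the components of $\DD^2$, this gives the contradiction $24<24$.

After division by $t_1$, the coordinates of $\PP^7$ become $t_j^{\pm1}$, which are sections of $H$. So the claim holds unless the image of $C$ lies in the span of the three points. In this case the image is a line or a conic, so $C\cap\TT$ is smooth and some $s_j$ is constant on $C$. Since $Q_8/\{\pm1\}$ acts faithfully on each factor, the image contains at most two of the three points. If $C\neq-C$, then $|C\cap\Sigma|\leqslant2\leqslant H\cdot C$. If $C=-C$, then no $t_j$ is constant on $C$, and $|C\cap\Sigma|\leqslant4\leqslant H\cdot C$. This proves the claim.

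Now suppose that $Z\neq\varnothing$. Its components have degree at least $2$, so there are at most six of them. Then each is invariant under $-1$, so it has degree at least $4$. If there were three components, they would be rational curves with a faithful action of $Q_8$. So $Z$ is irreducible, and its normalization $\widetilde Z$ has genus at least $2$.

Each $t_j$ has degree $3$ on $\widetilde Z$ and changes sign under $-1$. So $-1$ has fixed points on $\widetilde Z$, and each of them is a zero or a pole of every $t_j$. There are at most six of them, and their stabilizers are cyclic. Hence they form one $G_0$-orbit of length $6$ or $4$.

If the length is $6$, then all zeros and poles of the $t_j$ are simple, and the six points map to the six nodes. Then each $s_j$ has degree $2$ on $\widetilde Z$, and degree $1$ on $\widetilde Z/\{\pm1\}$. So $Z$ has type II.

If the length is $4$, number the points $O_1,\ldots,O_4$ so that $O_j$ and $t_j$ are fixed by the same element of order $3$. Then $t_j$ has order $\pm3$ at $O_j$. After an inversion if necessary, $\mathrm{div}(t_j)=4O_j-\sum O_k$ for all $j$. Since $h^0(\sum O_k)\leqslant3$, the curve $Z\cap\TT$ lies in a proper subrepresentation of $\CC^4$. So $Z$ has type I.
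\end{proof}

\begin{lemma}\label{lemma:Y6}
If $(Y_6,\DD)$ is not canonical, then the divisors $\Pi_{ii}$ have negative discrepancy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:local}(4), it is enough to exclude the centers that contain no $P_i$. Put $A=-K_{Y_6}$, so that $A\cdot\DD^2=6$.

The element $-1$ acts by $(y,z,u)\mapsto(-y,z,-u)$, and it fixes only singular points. So the $Q_8$-orbit of a smooth point has length $8$. The $Q_8$-invariant sections of $4A$ have no common zeros: use the invariant quartics in $y$, those in $z$, and $\sum u_i^2$. Thus they define a finite morphism. If a smooth point were a center, a general such section through it would give $24>8\cdot4$.

Let $E$ be the sum of the exceptional quadrics over the six nodes, and let $\mu$ be the multiplicity of $\DD$ along them. The sections $y_jy_k$, $y_jz_k$, $u_j$ of $2A$ cut out the nodes as a scheme. So $2A-E$ is nef, and
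$$
0\leqslant(2A-E)(A-\mu E)^2=12-12\mu^2.
$$
Hence the nodes are not centers.

Let $C$ be the $G_0$-orbit of a curve that is a center and contains no $P_i$. Every curve in $\{y=0\}$ contains some $P_i$. So $C$ maps birationally to a curve $\overline C\subset\overline Y$ of degree $A\cdot C\leqslant5$, with no components in the planes $\Pi_{ii}$. The element $-1$ acts non-trivially on each component. If $\overline C$ is irreducible, then it spans $\PP^4$, because the $y$-space and the $z$-space are irreducible representations. So its genus is at most one, which is impossible. Three $Q_8$-invariant lines are impossible too.

Thus $\overline C$ consists of four lines. One of them joins $\rho$-fixed points $(y,0)$ and $(0,z)$ of $\overline Y$. For each of the vectors $y$ and $z$, the set of vanishing coordinates is $\rho$-invariant and has one or two elements. So $y_1=z_1=0$, and the line lies in $\Pi_{11}$. This is a contradiction.
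\end{proof}

\begin{lemma}\label{lemma:Y8}
If $(Y_8,\DD)$ is not canonical, then the divisors $F_j$ have negative discrepancy.
\end{lemma}

\begin{proof}
The fixed locus of $-1$ consists of the three singular points, where $p=0$, and eight points where $a=0$. It follows that $Y_8$ contains no $G_0$-invariant linear subspace. As $Y_8$ is an intersection of quadrics, every orbit contains two points such that the line through them is not in $Y_8$. If a smooth point were a center, a general hyperplane through two such points would give $8>2\cdot4$.

Let $C$ be the $G_0$-orbit of a curve that is a center. Then $\deg C\leqslant7$. If $C$ has four or six components, then each is a line joining a point with $p=0$ to a point with $a=0$. But no element of order $3$ fixes a point of the first kind. No element of order $4$ fixes a point of the second kind, since there $[p_1],[p_2],[p_3]$ are distinct. Three components would be rational and $Q_8$-invariant, which is impossible. So $C$ is irreducible of genus at least $2$, and it does not span $\PP^6$.

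Then its span is $\{p_j=c_jp_0\}\cong\PP^4$, where $p_0\in\CC^2$ and the $c_j$ are non-zero constants. The intersection of $Y_8$ with this space is $\{a_ia_j=c_k^2q_k(p_0)\}$. Away from finitely many points, it is a connected \'etale double cover of $\PP^1$ minus six points. So it is an irreducible curve of degree $8$, which is a contradiction.

Thus the singular points are centers. Consider the weighted blow-up that extracts $F=F_1$. Near $F$, it is smooth except for two points of type $\frac12(1,1,1)$, given by $p_2=0$, which are swapped by $Q_8$. Suppose that the multiplicity $\mu$ of $\DD$ along $F$ is at most $1$. Then the proper transform $\DD'$ has a center in $F$, and $\DD'|_F\equiv\mathcal{O}_F(\mu)$, where $\mathcal{O}_F(1)^2=1$.

A general curve in $|\mathcal{O}_F(1)|$ passes through both singular points. If a center contained one of them, Lemma~\ref{lemma:local}(4) would give $\mu>\frac12+\frac12$. So $\DD'$ has multiplicity $>1$ at a smooth point of $F$. The system $|\mathcal{O}_F(2)|$ embeds $F$ in $\PP^4$ as an intersection of two quadrics. The minimal $Q_8$-invariant subspaces of $\PP^4$ are the line $p_2=0$ and three points, and none of them lies in $F$. As before, a general hyperplane through two suitable points of the orbit gives $2\mu>2$. This contradiction shows that $\mu>1$.
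\end{proof}

\begin{proposition}\label{proposition:SL}
Suppose that $G_0\cong\SL$. The models of $Y$ that are $G$-Mori fibre spaces are $Y$ itself, a threefold $Y_6$ for each $G$-invariant curve of type I, and a threefold $Y_8$ for each $G$-invariant curve of type II. Curves of both types exist if $G=G_0$, and none exist if $|G|>48$.
\end{proposition}

\begin{proof}
Suppose that $(Y,\DD)$ is not canonical. By Lemma~\ref{lemma:SL-Y}, its center is a curve of type I or II. Let $Y'$ be the corresponding model. Then $n(Y')<n(Y)$ by Lemma~\ref{lemma:swap}. If the pair on $Y'$ were not canonical, then Lemmas~\ref{lemma:Y6}, \ref{lemma:Y8} and \ref{lemma:swap} would give $n(Y)<n(Y')$. So Lemma~\ref{lemma:NF} applies. The last assertion was proved in Section~\ref{section:links}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

Part (1) follows from part (3), because $|\WW|\leqslant48$. Part (2) follows from Example~\ref{example:sharp} and from the group $G'_{324,160}$, which acts on both $\PP^3$ and $X_{24}$. Let us prove part (3).

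For $Y_{24}$, it follows from Theorem~\ref{theorem:Y}, since $\Gamma$ acts freely on $\TT$. If $N=L^*$ and $\WW$ is transitive on $(\pm1,\pm1,\pm1)$, it follows from Proposition~\ref{proposition:large}.

Suppose that $N=L^*$ and $\WW$ is not transitive on these vectors. Then $\PP^3$ is a model of $X$. By \cite[Main Theorem]{CSa}, it is $G$-solid for every monomial group, other than the three exceptional ones, that leaves invariant no point, no line and no pair of skew lines. Let $G_1\subset G$ be generated by the elements whose order is a power of $3$. It maps onto $\Alt$ and has no subgroup of index $2$. So it is enough to show that $G_1$ has no invariant point or line. Here $\Alt$ centralizes no non-trivial element of $\TT$, so $\Gamma\cap G_1\supset[\Gamma,G_1]\neq1$. By $2$-transitivity, this subgroup scales the four coordinates by pairwise distinct characters. Hence every $G_1$-invariant subspace is a coordinate subspace, and so it is the whole space.

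Finally, let $X=V_6$. By Proposition~\ref{proposition:large}, we may assume that $\Gamma\cong\mumu_2^2$ is the group of even sign changes. Define $G_1$ as before. Then $\Gamma\subset G_1$. By the main theorem of \cite{St1}, if $V_6$ is not $G$-solid, then $G\cong\Alt\rtimes\mumu_4$, or $G$ leaves invariant a curve of degree $(1,1,1)$, a disjoint pair of such curves, or a pencil in $|\mathcal{O}(1,1,1)|$.

The first case is impossible, since $|G|=48$ forces $G=G_1$. In the next two cases, $G_1$ preserves a curve of degree $(1,1,1)$. It cannot be irreducible, since $(1,-1,-1)$ would fix it pointwise. So it consists of three $\Gamma$-invariant lines. But such lines are toric, and the twelve toric lines form one $G_1$-orbit. In the last case, note that $G$ permutes the four $\Gamma$-eigenspaces in $H^0(\mathcal{O}(1,1,1))$ transitively. So the dimension of every invariant subspace is divisible by $4$. This completes the proof.

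\end{document}
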